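# From Trial to Scale: Sharp Limits and Optimal Designs for Experiments with Capacity Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

Trials of service interventions are run to decide whether a program should be offered to many more people, who will share a limited staff. We determine how large a trial must be to predict the deployed effect when participants are heterogeneous, depend arbitrarily on their service history, and are served in any priority order. Suppose the deployment has $N'$ participants, lasts $T$ days, and has day-to-day variability $\sigma$ in staffing per participant. Up to constants, accuracy $\varepsilon$ requires and is attained with
$$\varepsilon^{-2}\min\Big\{N',\ \sum_{j=0}^{T}\min(4^j,\sigma^{-2})\Big\}$$
trial participants. Under fixed staffing, each additional day therefore quadruples the requirement, until no design improves on replicating the whole deployment. Variable staffing reduces the growth from exponential to linear. The main tool is a *relay design*, which reproduces exactly the experience of a random member of an arbitrarily large deployment using about $T/\sigma^2$ participants. Finally, suppose that better service never raises future demand or worsens outcomes. Then an ordinary trial of size $N$ guarantees its effect at scale if the staffing ratio is raised by order $\sqrt{\log T/N}$. This margin is optimal, and the guarantee is impossible without the assumption.

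## 1 Introduction

A randomized controlled trial (RCT) measures what an intervention did for the people who were enrolled. The decision it informs usually concerns a far larger group, and effects often shrink between the two [1, 14].

Boutilier, Jónasson, Li and Yoeli [4] identified an operational reason. In a *service intervention*, such as adherence counseling or tutoring, participants compete for providers. The treatment they receive, or *operational dosage*, then depends on congestion. For identical two-state Markov participants, those authors show that the large-system effect is a function of the participant-to-server ratio. They single out the *scaled deployment effect* as an estimand that standard practice does not deliver, and they recommend estimating a behavioral model and simulating it.

That route is only as reliable as the model, and experiments are run largely because behavior is hard to model. We therefore ask whether an experiment can determine the effect at scale with no behavioral model, and at what cost. We assume only that participants are drawn independently from one population and affect each other through the queue (§2). The analysis (§3) gives four conclusions.

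1. **Under fixed staffing, matching the staffing ratio is not enough, and no other design repairs this.** The necessary and sufficient trial size is of order $\min(N',4^T)/\varepsilon^2$.

2. **Under variable staffing, a small trial can replicate a large deployment exactly.** The necessary and sufficient size falls to order $\min(N',T/\sigma^2)/\varepsilon^2$ once $T\ge2\log_2(1/\sigma)$. No stability or equilibrium condition is needed.

3. **If individuals forget their past, their memory length can replace the horizon.** Under variable staffing this holds even when the system as a whole does not forget.

4. **If service relieves demand, the staffing needed for an effect is far easier to learn than the effect at a given staffing.** An ordinary trial determines it to within order $\sqrt{\log T/N}$, and no design does better.

All results are nonasymptotic. We illustrate their magnitudes in §4 and discuss earlier work in §5. Proofs are in the Appendix.

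## 2 Model and Theoretical Analysis

### 2.1 Queueing Model of Service Interventions

#### 2.1.1 The Individual Participant

On each day $t=1,\dots,T$ a participant either receives a service slot ($a_t=1$) or does not ($a_t=0$). The participant's *type* specifies

- a real priority score $S_t(a_1,\dots,a_{t-1})$ for every day and every history, and
- an outcome $Y(a_1,\dots,a_T)\in[0,1]$ for every complete history.

The type includes all of the participant's private randomness. Types are drawn independently from an unknown population $P$. We require only that each score have an atomless distribution, which amounts to breaking ties at random.

Lower scores are served first. Under first-come-first-served (FCFS), the score is the time at which the current request joined the queue. Random order and risk-based priorities are other examples. Participants who need no service have scores above all requests, and a slot assigned to one of them represents idle capacity. The model allows abandonment, re-entry, habit formation and nonstationarity.

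#### 2.1.2 The Queueing System

The *deployment* has $N'$ participants. On day $t$ it has $M_t=\lceil N'U_t\rceil$ slots, which go to the $M_t$ lowest scores. The staffing levels $U_t$ are independent of each other and of the types. Each has the $\mathcal N(m,\sigma^2)$ distribution conditioned on $(0,1)$, where $0<m<1$ and $0\le\sigma\le1$. The case $\sigma=0$ is *fixed staffing*, $U_t=m$. The case $\sigma>0$ represents absences or competing duties whose relative size does not vanish at scale.

The day's *cutoff* $c_t$ is the $M_t$-th lowest score. A participant *follows* a path $c=(c_1,\dots,c_T)$ if they get a slot on day $t$ exactly when their score is at most $c_t$. We write $a_t[c]$, $S_t[c]$ and $Y[c]$ for the resulting slots, scores and outcome. Every member of the deployment follows its cutoffs, so the cutoff path is a complete record of operational dosage.

#### 2.1.3 Monotone Populations

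A population is *monotone* if, for almost every type, $S_t[c]$ and $Y[c]$ are nondecreasing in each coordinate of $c$. More generous service then never makes a later request more urgent and never worsens the outcome. We assume this only where stated.

For example, let participants move between adherence and non-adherence, with non-adherent participants called in random order. Let the relapse probability be $\lambda$, and let the recovery probability be $\tau$ without a call and $\tau+p$ with one. These may vary by person and by day. Take the outcome to be the fraction of adherent days. If $\tau\le\tau+p\le1-\lambda$, then driving each day's transition by a single uniform variable gives a monotone population.

When such participants are identical, the service order does not affect the law of the number who adhere. The daily FCFS version of the model in [4] is therefore covered under the same inequality. Heterogeneous FCFS populations need not be monotone.

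### 2.2 The Model Applied to Experimentation

Let $\bar Y$ be the average outcome in the deployment. The *scaled deployment effect* is
$$\theta=\mathbb E\bar Y-\mathbb E\,Y(0,\dots,0).$$

A *trial* recruits at most $N$ participants from $P$ and follows them for the same $T$ days. It may assign any number of slots by any adaptive, randomized rule. It observes the realized scores and outcomes and reports an estimate $\hat\theta$. The experimenter knows $N'$, $m$ and $\sigma$.

Let $R_N$ be the infimum of those $\varepsilon$ for which some trial satisfies
$$\Pr(|\hat\theta-\theta|\le\varepsilon)\ge0.95\qquad\text{for every population }P.$$
Throughout, $C$ denotes an absolute constant, $C_m$ a constant depending only on $m$, and $b=\min(m,1-m)$.

### 2.3 Theoretical Analysis: The Relay Design

A small trial adds sampling noise to each day's cutoff. Our design makes this noise play the part of the deployment's staffing variability.

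Call a staffing law a *Beta mixture* if there is a random pair of integers $1\le k\le n$ such that $U\mid(k,n)\sim\mathrm{Beta}(k,n+1-k)$. For such a law, the **relay design** is as follows.

1. Before the trial, draw independent copies $(k_t,n_t)$ of this pair. For each day $t$, draw a *panel* of $n_t$ labels uniformly with replacement from $\{1,\dots,N'\}$. Draw one or more *observer* labels in the same way.
2. Recruit one participant for each distinct label drawn.
3. On day $t$, let $c_t$ be the $k_t$-th lowest score in panel $t$, counted with multiplicity. Give a slot to every recruit whose score is at most $c_t$.

Each panel thus lives under the cutoffs set by its predecessors and then sets the next one.

**Theorem 1 (Exact replica).**

*(a) Suppose the staffing law is a Beta mixture. For every $P$, $N'$ and $T$, the relay design can be coupled with the deployment so that their cutoffs coincide. Each recruit then has the same history and outcome as the deployment member with the same label, and the observer labels are independent of the deployment. In particular, the observers' mean outcome is unbiased for $\mathbb E\bar Y$.*

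*(b) For $0<\sigma\le1$, the staffing law of §2.1.2 is a Beta mixture with $\mathbb En\le1+\sigma^{-2}$. A run with one observer therefore recruits at most $1+T(1+\sigma^{-2})$ participants on average, whatever $N'$ is. Every continuous positive density on $[0,1]$ is also a Beta mixture.*

*(c) For $0<\sigma\le1$, the effects of deployments of sizes $N'\le N''$ differ by at most $11T^2\sigma^{-4}/N'$.*

The theorem holds for systems with several equilibria, oscillations or chaotic dynamics. Independent runs give independent, bounded, unbiased observations, so standard finite-sample confidence intervals apply.

## 3 Main Results

### 3.1 The Trial Size Needed to Predict the Effect at Scale

Define
$$\Lambda=\min\Big\{N',\ \sum_{j=0}^T\min(4^j,\sigma^{-2})\Big\},\qquad\text{with }0^{-2}=\infty.$$

**Theorem 2 (Minimax error).** *For all $N,N',T\ge1$, $m\in(0,1)$ and $\sigma\in[0,1]$,*
$$C_m^{-1}\min\{1,\sqrt{\Lambda/N}\}\ \le\ R_N\ \le\ C\min\{1,\sqrt{\Lambda/N}\}.$$
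*The lower bound holds even for monotone populations served FCFS, and even if the experimenter is told the full type of every recruit.*

Thus $\Lambda$ is the factor by which congestion inflates the usual sample size $\varepsilon^{-2}$. There are two main regimes.

- **Fixed staffing: $\Lambda\asymp\min(N',4^T)$.** One extra request can displace one participant, and both may make extra requests the next day. A discrepancy can therefore double daily, and resolving half the discrepancy takes four times the sample.

- **Variable staffing with $T\ge2\log_2(1/\sigma)$: $\Lambda\asymp\min(N',T/\sigma^2)$.** Over $T$ days, staffing noise masks differences between populations that are smaller than $\sigma/\sqrt T$. Repeated relay trials are rate-optimal.

For intermediate horizons, the optimal design combines the relay with a multilevel correction (Appendix B).

### 3.2 Individual Memory Can Replace the Horizon

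Suppose a type is a function of independent daily shocks. Say that $P$ has *memory $d$ with error $\eta$* if the following holds for each $t$. There is a function $\tilde S_t[c]$ of $c_1,\dots,c_{t-1}$ and the shocks of days $t-d+1,\dots,t$ such that, with probability at least $1-\eta$, $S_t[c]=\tilde S_t[c]$ for all $c$. If each day's shock resets the participant's state with probability $\rho$, one can take $\eta=(1-\rho)^d$.

**Corollary 1 (Reusing panels).** *Let $\sigma>0$, and let $P$ have memory $d$ with error $\eta$. A relay trial with one observer can be run with at most $1+d+2d\sigma^{-2}+2\log T$ recruits on average. Its bias is then at most $2\eta T(1+\sigma^{-2})$.*

### 3.3 A Square-Root Staffing Margin for Scaling Up

Now let staffing be fixed, and write $\theta(m)$ for the deployed effect at staffing ratio $m$. Theorem 2 shows that $\theta(m)$ can be unpredictable even for monotone populations. The obstacle is that $m$ may sit at a tipping point, and a little extra staff removes it.

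Consider an *ordinary trial*, with $N$ treated participants sharing $\lceil Nm\rceil$ daily slots and $N$ controls. Let $\hat\theta$ be the difference in means.

**Theorem 3 (Scale-up guarantee).** *Let $P$ be monotone and let $\alpha,\beta\in(0,1)$. Set*
$$\Delta=\sqrt{\frac{\log(T/\alpha)}{2N}}+\sqrt{\frac{\log(T/\beta)}{2N'}},\qquad \varepsilon=\sqrt{\frac{\log(1/\alpha)}{N}}+\beta .$$
*If $m\pm\Delta\in(0,1)$, then each of the inequalities*
$$\theta(m+\Delta)\ge\hat\theta-\varepsilon,\qquad \theta(m-\Delta)\le\hat\theta+\varepsilon$$
*holds with probability at least $1-2\alpha$.*

The margin is governed by the size of the *trial*. Classical square-root staffing [10] uses a buffer that shrinks, per participant, as the system grows. The first term of $\Delta$ does not shrink with $N'$.

Say that a trial *certifies margin $\Delta$* over a class of populations if, for every population in the class,
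$$\Pr\big(\theta(m-\Delta)-b/300\ \le\ \hat\theta\ \le\ \theta(m+\Delta)+b/300\big)\ge0.95.$$

**Theorem 4 (The margin is optimal, and monotonicity is needed).** *There is a constant $C_m$ such that the following holds whenever $C_m\log(2N)\le T\le e^N$ and $N'\ge C_mN$.*

*(a) No trial with $N$ participants certifies a margin $\Delta\le C_m^{-1}\sqrt{\log T/N}$ over monotone populations.*

*(b) No trial with $N$ participants certifies a margin $\Delta\le b/8$ over all populations.*

The mechanism in (b) is induced demand: participants who are served keep returning and absorb the extra staff.

### 3.4 Implications for RCTs

**A single run need not reveal its own expected effect.** Take $N'=N$, $\sigma=0$ and $T\ge\log_4N$ in Theorem 2. The error stays bounded away from zero. The trial-implemented effect of [4] therefore cannot be estimated consistently, uniformly over populations.

**Tipping points are rare in monotone populations.** The induction in Appendix D.1 also shows that $\theta(\cdot)$ is nondecreasing, and its range has length at most one. The set of $m$ with $\theta(m+\Delta)-\theta(m-\Delta)>\gamma$ thus has measure at most $2\Delta/\gamma$. At all other staffing ratios, the ordinary trial is accurate to within $\varepsilon+\gamma$, with probability at least $1-4\alpha$.

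**Dosage can be transferred when staffing cannot.** A program may deploy the ordinary trial's *cutoffs* instead of its staffing ratio. By Lemma 2, for any population, a new participant's expected outcome and daily chance of a slot then match the trial's averages to within $C\sqrt{T\log(2T)/N}$ in root mean square.

## 4 Application at the Scale of a TB Adherence Trial

The Keheala study analyzed in [4] has about 5,000 treated patients and a horizon of $T=180$ days. Consider a hypothetical trial with 5,000 patients per arm and this horizon, intended to inform a deployment to $N'=10^6$ patients.

With fixed staffing, $\Lambda=N'$. Without further assumptions, the required trial size is of the order of the deployment itself. With $\sigma=0.1$, one exact relay run needs at most 18,181 recruits on average, and several runs are required. This cost does not grow with $N'$, but it exceeds the trial's budget.

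Monotonicity changes the picture. The average transition probabilities reported in [4] are $\lambda=0.465$, $\tau=0.289$ and $p=0.075$. They satisfy the inequality in §2.1.3, although averages cannot verify it for every patient. Suppose it holds and calls are made in random order. Theorem 3 with $\alpha=0.025$ and $\beta=0.001$ gives $\Delta<0.033$ and $\varepsilon<0.029$. With 95% confidence, adding 3.3 daily calls per 100 patients keeps the deployed effect no more than 2.9 percentage points below the trial estimate.

## 5 Discussion

### 5.1 Theoretical Contributions

The closest work is [4], which poses the estimand and computes it for homogeneous Markov participants. Other analyses of interference in markets and queues use a structural equilibrium or Markov model [11, 13, 16, 23]. Munro [19] studies static cutoff mechanisms, and Lee et al. [17] study randomized priority queues over a fixed number of allocation periods. Chan et al. [5] study outreach thresholds under capacity constraints, and Davis et al. [6] address the quality of inputs hired at scale.

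The budget-split design [18] is unbiased under the assumption that a proportionally reduced system has the same mean outcome as the full one. For queues, Theorems 1(c), 2 and 3 quantify how far that assumption can be trusted. To our knowledge, neither the minimax rate for the effect at scale nor an exact finite replica of a larger queue was previously known.

Several of our tools are borrowed.

- Describing an allocation by cutoffs is standard in market design [2], and uniform convergence over prices appears in [12].
- Using a fresh batch or a random subsample for each adaptive step comes from adaptive data analysis [3, 7]. There, order $\sqrt T$ observations suffice to estimate $T$ means to constant accuracy. Here the law of the whole path matters, and order $T$ is necessary.
- Expanding a density in Bernstein polynomials is the idea behind Bernoulli factories [15, 20].
- The randomized telescoping sum is that of multilevel Monte Carlo [8, 21].
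- Lemma 1 is a discrete Gronwall estimate, and Theorem 3 uses a monotone coupling.

### 5.2 Implications for Trial Planning and Interpretation

1. **Decide which question the trial should answer.** Predicting the effect at a given staffing level costs $\Lambda/\varepsilon^2$ participants. For monotone populations, certifying a staffing level to within $\Delta$ costs order $\log T/\Delta^2$, in addition to the usual $\varepsilon^{-2}$.
2. **Ask whether service creates demand.** This determines whether extra staff is a reliable safeguard.
3. **Report the cutoffs.** They record the dosage that participants received, and they can be imposed on a new population.

### 5.3 Conclusion

We have determined, up to constants, how large an experiment must be to predict a congested deployment. The bounds are worst-case, and a correct behavioral model can do much better. We treat one queue in discrete time, with a known staffing law and the same population in trial and deployment. The relay design also requires a trial whose own daily capacity is flexible. Sharp rates for arbitrary staffing laws and for networks of queues remain open.

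---

# Appendix

Appendix A treats the relay design. Appendices B and C prove the two halves of Theorem 2. Appendix D treats the staffing margin. We write $\|\cdot\|$ for the $L^2$ norm. Since there are finitely many histories, the scores of different participants are almost surely distinct.

## A The Relay Design

### A.1 Proof of Theorem 1

*(a)* Give all $N'$ labels independent types. Let the unrecruited labels also follow the trial's cutoffs, which does not affect the trial.

Condition on all types and on the draws for days before $t$. These determine the $N'$ scores on day $t$. The ranks of the labels in panel $t$ are independent and uniform on $\{1,\dots,N'\}$. They therefore have the law of $\lceil N'V_1\rceil,\dots,\lceil N'V_{n_t}\rceil$ for independent uniform variables $V_i$. The $k_t$-th smallest $V_i$ is $\mathrm{Beta}(k_t,n_t+1-k_t)$.

Averaging over $(k_t,n_t)$, the rank $M_t$ of the cutoff has the law of $\lceil N'U_t\rceil$, whatever the conditioning. So $M_1,\dots,M_T$ are independent of each other and of the types, and each day exactly the $M_t$ lowest scores receive slots. This is the deployment. The observer draws play no part in setting the cutoffs, so they are independent of it.

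*(b)* Put
$$Q(u)=1-(u-m)^2=(1-m^2)(1-u)^2+2(1+m-m^2)\,u(1-u)+(2m-m^2)u^2 .$$
All three coefficients are positive. The staffing density is proportional to
$$e^{Q(u)/(2\sigma^2)}=\sum_{j\ge0}\frac{Q(u)^j}{(2\sigma^2)^j\,j!}.$$
Each $Q^j$ is a nonnegative combination of the functions $u^{k-1}(1-u)^{n-k}$ with $n=2j+1$ and $1\le k\le n$. This is a Beta mixture.

Given $U$, the index $j$ is Poisson with mean $Q(U)/(2\sigma^2)\le1/(2\sigma^2)$. Hence
$$n\ \text{ is stochastically dominated by }\ 1+2\,\mathrm{Poisson}\big(1/(2\sigma^2)\big),\tag{1}$$
and $\mathbb En\le1+\sigma^{-2}$.

For a continuous positive density $f$, choose a Bernstein approximation $B$ of $f/2$ with $f/4\le B\le3f/4$. Subtract it and repeat. The remainders tend to zero uniformly, so $f$ is a Beta mixture.

*(c)* With one observer there are $K=1+\sum_tn_t$ draws. By (1), $\mathbb EK^2\le(3T/\sigma^2)^2+2T/\sigma^2\le11T^2\sigma^{-4}$.

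The design that gives each draw its own recruit does not depend on the deployment size. It can be coupled with the relay design unless two draws coincide, which has probability at most $\mathbb EK^2/(2N')$. Apply this at both sizes and use (a). ∎

### A.2 Proof of Corollary 1

Give the observer label its own recruit. For every other label, mark the window of $d$ days ending at each of its panel days, and merge overlapping windows into intervals.

Assign all these intervals to recruits so that no recruit holds two that overlap. Greedy assignment in order of starting day uses as many recruits as the largest number of intervals covering one day. That number is at most $\max_t\sum_{s=t}^{t+d-1}n_s$. All recruits follow the cutoffs from day 1, and a label's score is read from the recruit who currently holds it.

Write $n_s=2j_s+1$ and $X_t=\sum_{s=t}^{t+d-1}j_s$. By (1), $\mathbb Ee^{X_t}\le e^{d/\sigma^2}$. So $\mathbb E\max_tX_t\le\log T+d/\sigma^2$, which gives the stated size.

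Now replace every panel reading $S_t$ by $\tilde S_t$. The original and the modified designs then give the same joint law to the cutoffs and the observer's type, because distinct intervals use independent shocks in both. By a union bound, the replacement changes each design with probability at most $\eta\sum_t\mathbb En_t$. The bias bound follows from Theorem 1. ∎

## B The Upper Bound in Theorem 2

### B.1 Two Lemmas

Fix $c_1,\dots,c_\ell$. Extend them to a path $\bar c$ by taking $\bar c_t$, for $t>\ell$, to be the smallest value with $\Pr(a_t[\bar c]=1)=m$. This is possible because scores are atomless. Let $v_\ell=\mathbb EY[\bar c]$.

**Lemma 1.** *Let $n$ independent participants follow $c$ through day $\ell$. Afterwards let them form their own queue, with arbitrary random numbers $M_t$ of slots. Their mean outcome $G$ satisfies*
$$\|G-v_\ell\|\le\frac{2^{T-\ell}}{2\sqrt n}+\sum_{t>\ell}2^{T-t}\,\|M_t/n-m\|.$$

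*Proof.* Compare with the same participants following $\bar c$. They receive $\bar M_t\sim\mathrm{Bin}(n,m)$ slots on day $t>\ell$. Let $D_t$ count the participants whose two histories differ by day $t$, so $D_\ell=0$.

Participants whose histories agree before day $t$ have the same scores in both systems. Among them the two served sets are therefore nested, and their sizes differ by at most $D_{t-1}+|M_t-\bar M_t|$. Hence
$$D_t\le2D_{t-1}+|M_t-\bar M_t|.$$

The two mean outcomes differ by at most $D_T/n$. Each $\bar M_t/n$ is within $1/(2\sqrt n)$ of $m$ in $L^2$, and the mean outcome under $\bar c$ is within the same distance of $v_\ell$. Summing gives the claim. ∎

**Lemma 2.** *Let $f_c=a_t[c]$, or let $f_c=Y[c]$ with $t=T$. For $r$ independent participants,*
$$\Big\|\sup_c\Big|\frac1r\sum_{i=1}^rf_c(i)-\mathbb Ef_c\Big|\Big\|\le C\sqrt{\frac{t\log(2t)}r}.$$

*Proof.* On any $k$ types, each successive cutoff can split the current scores in at most $k+1$ ways. So there are at most $(k+1)^t$ joint histories. The subgraphs of the $f_c$ can shatter $k$ points only if $2^k\le(k+1)^t$, so their VC dimension is $V\le Ct\log(2t)$.

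Right-continuity in $c$ reduces the supremum to rational paths. For a countable class of $[0,1]$-valued functions whose subgraphs have VC dimension $V$, the displayed norm is at most $C\sqrt{V/r}$ [22, Theorems 2.6.7 and 2.14.1]. ∎

### B.2 Proof of the Upper Bound

Always $R_N\le1$, so we may assume $N\ge2$. Use half the sample as controls. This estimates $\mathbb EY(0,\dots,0)$ to within $C/\sqrt N$, and it remains to estimate $\mathbb E\bar Y$.

*Replication.* Suppose a design has a size drawn in advance, with mean at most $\kappa$, and gives an unbiased estimate with variance at most $v$. If $N\ge400\kappa$, average $\lfloor N/(200\kappa)\rfloor$ independent copies. By Markov's inequality they exceed the budget $N/2$ with probability at most $0.01$. Chebyshev's inequality then gives
$$R_N\le C\sqrt{(1+\kappa v)/N}.\tag{2}$$
If $v\le C$, then $R_N\le C\sqrt{\kappa/N}$ for every $N$, since this is trivial when $N<400\kappa$. Copies of the whole deployment therefore give $R_N\le C\sqrt{N'/N}$.

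Let $n=\lceil\min(N',\sigma^{-2})\rceil$. Then $n\le N'$, $\sigma\le\sqrt{2/n}$ and $\Lambda\ge\frac12\min(n,4^T)$. Truncation does not increase $\mathbb E(U_t-m)^2$, so in the deployment
$$\|M_t/N'-m\|\le\sigma+1/N'\le C/\sqrt n.\tag{3}$$
By Lemma 1, $\|\bar Y-v_0\|\le C2^T/\sqrt n$. Let $C_0$ be a large absolute constant.

**Case 1: $N<C_0n$.** Run one queue on the remaining participants at staffing ratio $m$. By Lemma 1, its mean outcome is within $C2^T/\sqrt N$ of $\mathbb E\bar Y$ in $L^2$. Thus $R_N\le C\min(1,2^T/\sqrt N)\le C\sqrt{\Lambda/N}$.

**Case 2: $N\ge C_0n$ and $n=N'$.** Copies of the deployment have $\kappa=n$ and $v\le\min(1,C4^T/n)$. Apply (2).

**Case 3: $N\ge C_0n$ and $n<N'$.** Now $n=\lceil\sigma^{-2}\rceil$. It suffices to prove $R_N\le C\sqrt{\Lambda_\infty/N}$, where $\Lambda_\infty=\sum_{j=0}^T\min(4^j,\sigma^{-2})$.

Put $h=\lfloor\log_4n\rfloor$ and $T_0=\max(T-h,0)$. Then $\Lambda_\infty\ge T_0n/2$. If $2T_0\ge T$, the relay design with one observer has $\kappa\le CnT_0$ and $v\le1$, and we are done.

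Otherwise let $s=2T_0<T$. Take a relay design with $n$ observers and cutoffs $c$. For each $\ell=s,\dots,T$, add a group of $n$ fresh participants. They follow $c$ through day $\ell$ and then form their own queue with $\lceil nm\rceil$ slots. Let $G_\ell$ be this group's mean outcome, and let $G_{T+1}$ be the observers' mean outcome. We claim that
$$\|G_\ell-G_{\ell-1}\|\le C\ell\,2^{T-\ell}/\sqrt n\qquad(s<\ell\le T+1).\tag{4}$$

For $\ell\le T$, condition on $c$ and compare both terms with $v_{\ell-1}$. Lemma 1 applies directly to $G_{\ell-1}$. It also applies to $G_\ell$, whose group on day $\ell$ gives slots to its $\mathrm{Bin}(n,q_\ell)$ lowest scores. Here $q_\ell$ is the probability that a fresh participant gets a slot on day $\ell$ under $c$.

By Theorem 1, $c$ is the cutoff path of a deployment in which the fraction served that day is $M_\ell/N'$. Lemma 2 and (3) give $\|q_\ell-m\|\le C\ell/\sqrt n$. This proves (4) for $\ell\le T$.

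For $\ell=T+1$, the observers' mean is within $1/\sqrt n$ of $\bar Y$ in $L^2$. By Lemma 2, $\bar Y$ is within $CT/\sqrt n$ of $v_T$. Finally $G_T$ is within $1/\sqrt n$ of $v_T$. This completes (4).

Draw $L\in\{s,\dots,T+1\}$ in advance, independently of everything else, with $\Pr(L\ge\ell)=2^{s-\ell}$. Set
$$Z=G_s+\sum_{\ell=s+1}^{L}2^{\ell-s}(G_\ell-G_{\ell-1}).$$
The expectation telescopes, so $\mathbb EZ=\mathbb EG_{T+1}=\mathbb E\bar Y$.

Computing $Z$ requires only the panels and groups with index at most $L$, and the observers only if $L=T+1$. Since $\mathbb EL\le s+1$, we have $\kappa\le Cn(s+1)$. By (4) and Minkowski's inequality,
$$\|Z-G_s\|\le\sum_{j\ge1}2^{j/2}\,\frac{C(s+j)2^{T-s-j}}{\sqrt n}\le\frac{C(s+1)2^{T-s}}{\sqrt n}.\tag{5}$$

- If $T_0=0$, then $\kappa\le Cn$. Lemma 1 and (5) give $v\le C4^T/n$. As $4^T\le n$, we get $\kappa v\le C\Lambda_\infty$, and (2) applies.
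- If $T_0\ge1$, then $2^{T-s}=2^{h-T_0}\le2^{-T_0}\sqrt n$, so (5) is bounded by a constant. Hence $v\le C$ and $\kappa\le CnT_0\le C\Lambda_\infty$. ∎

## C The Lower Bound in Theorem 2

We use Le Cam's two-point argument. If $\chi^2(P'\|P)\le1/N$, Pinsker's inequality bounds the total variation distance between samples of $N$ full types by $1/\sqrt2<0.9$. Therefore
$$R_N\ge\tfrac12|\theta(P)-\theta(P')|.\tag{6}$$

### C.1 Median Staffing

**Lemma 3.** *The median $\mu$ of the staffing law lies in $[b,1-b]$. For odd $L$, the median $\hat\mu$ of $L$ staffing levels satisfies $\mathbb E(\hat\mu-\mu)^2\le32\sigma^2/L$.*

*Proof.* Assume $\sigma>0$. Reflecting the density about $m$ and about $1/2$ shows that $\mu$ lies between these two points.

The quantile function is $F^{-1}(u)=m+\sigma\Phi^{-1}(p_0+(p_1-p_0)u)$ for some $0<p_0<p_1<1$. The standard normal density satisfies $\varphi(\Phi^{-1}(p))\ge\frac12\min(p,1-p)$. Hence $(F^{-1})'(u)\le2\sigma/(u(1-u))$, and
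$$|F^{-1}(u)-\mu|\le2\sigma\,\Big|\log\frac u{1-u}\Big|.$$

The median of $L=2k-1$ uniform variables is $\mathrm{Beta}(k,k)$. Its logit has mean zero and variance $2\sum_{i\ge k}i^{-2}\le8/L$. ∎

### C.2 A Congestion Cascade

Each participant has a uniform variable $\zeta\in[0,1]$. An *early* request has score $\zeta$, a *late* request has score $1+\zeta$, and no request has score $2+\zeta$. This is FCFS in which unserved requests lapse at the end of the day.

Fix $\mu\in[3b/4,1-b]$ and $0<\delta\le b/28$. Let $J=\lfloor\log_2(b/(14\delta))\rfloor\ge1$, and put
$$g_j=\delta(3/2)^j,\qquad w_j=2^{j-1}\delta+2g_j,\qquad W_j=7\delta+\sum_{i=1}^jw_i=2^j\delta+6g_j .$$
Then
$$W_{j-1}=w_j+2g_j,\qquad W_J\le b/2,\qquad w:=\sum_{j=1}^Jw_j\ge b/56 .$$

There are $J$ consecutive stages, and stage $j$ lasts an odd number $L_j$ of days. For $x\in[0,7\delta]$, the population $P_x$ has the following classes.

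- *Seeds* have probability $b/4+x$. They request early throughout.
- *Background* participants have probability $\mu-b/4$. Each carries a uniform mark in $[0,\mu-b/4]$ and requests early in stage $j$ if the mark is at most $\mu-b/4-w_j-g_j$. This threshold is nonnegative.
- *Cohort $j$* has probability $w_j$. Its members request late throughout stage $j$. A member who is served on a majority of those days has outcome 1 and never requests again. Otherwise the member has outcome 0 and requests early in all later stages.
- The remaining participants, with probability at least $b/2$, are *inactive*.

No other requests are made, and everyone outside the cohorts has outcome 1. This population is monotone, and its control mean is $1-w$.

Let $F_j$ count the seeds and the background participants requesting in stage $j$. Let $H_j$ be the size of cohort $j$, and let $K_j$ be the median number of slots in stage $j$. Scores are constant within a stage, so a participant is served on a majority of its days exactly when their rank is at most $K_j$. Induction on $j$ gives two statements.

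- On the event $\mathcal G=\{F_j+H_j\le K_j\text{ for all }j\}$, every outcome is 1.
- On the event $\mathcal B=\{F_j+\sum_{i<j}H_i\ge K_j\text{ for all }j\}$, every cohort member has outcome 0.

The two counts are binomial, with
$$\frac{\mathbb E(F_j+H_j)}{N'}=\mu+x-g_j,\qquad \frac{\mathbb E(F_j+\sum_{i<j}H_i)}{N'}=\mu+(x-7\delta)+g_j.\tag{7}$$

Suppose $\mathcal G$ fails with probability at most $b/224$ in one system, and $\mathcal B$ fails with probability at most $b/224$ in another. Then
$$\text{the first effect exceeds the second by at least }\ w-b/112\ge b/112.\tag{8}$$

### C.3 Proof of the Lower Bound

Let $\mu$ be the median staffing level. Let $\delta=A/\sqrt\Lambda$, where $A\ge1$ is a constant depending on $m$ that we choose below.

Suppose first that $\delta>b/28$, so $\Lambda\le C_m$. Take $Y=a_1\xi$, where $\xi\sim\mathrm{Bernoulli}(p)$ is independent of the scores and the scores ignore history. Then $\theta=p\,\mathbb EM_1/N'$, and $\mathbb EM_1/N'\ge b/2$. Applying (6) with $p=\frac12$ and $p=\frac12+\frac1{2\sqrt N}$ gives $R_N\ge b/(8\sqrt N)$, which suffices.

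Now let $\delta\le b/28$. We have $4^J\le\Lambda/4<4^T$, so $J<T$. Also $\Lambda\le4^J+(T-J+1)\sigma^{-2}$, which gives
$$\frac{\sigma^2}{T-J+1}\le\frac2\Lambda .$$
Choose $L_j=1+2\lfloor(T-J)/2^{j+1}\rfloor$. These lengths sum to at most $T$, and $L_j\ge(T-J+1)/2^{j+2}$.

Here $K_j=\lceil N'\hat\mu_j\rceil$, where $\hat\mu_j$ is the median staffing level in stage $j$ and is independent of the types. By (7), Lemma 3 and Chebyshev's inequality, both $\Pr_{P_0}(\mathcal G^c)$ and $\Pr_{P_{7\delta}}(\mathcal B^c)$ are at most
$$\sum_{j=1}^J\frac{1/(4N')+32\sigma^2/L_j}{g_j^2}\le\frac{257}{\Lambda\delta^2}\sum_{j\ge1}\Big(\frac89\Big)^j=\frac{2056}{A^2}.$$
Choose $A$ to make this at most $b/224$. By (8), $\theta(P_0)-\theta(P_{7\delta})\ge b/112$.

Changing $x$ only moves probability between the seeds and the inactive class. So $\chi^2(P_{x'}\|P_x)\le6(x-x')^2/b$. Split $[0,7\delta]$ into $r=\lceil7\delta\sqrt{6N/b}\rceil$ equal intervals. The endpoints of each have $\chi^2\le1/N$, and for at least one interval their effects differ by $b/(112r)$ or more. By (6),
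$$R_N\ge\frac b{224\,r}\ge C_m^{-1}\min\{1,\sqrt{\Lambda/N}\}.\qquad∎$$

## D The Staffing Margin

### D.1 Proof of Theorem 3

For $u\in(0,1)$, let $c^u$ be a deterministic path with $\Pr(a_t[c^u]=1)=u$ for all $t$. Put $\theta^u=\mathbb EY[c^u]-\mathbb EY(0,\dots,0)$.

Consider a queue with $n$ participants, $\lceil nm'\rceil$ daily slots and cutoffs $c$. Let $X_t\sim\mathrm{Bin}(n,u)$ count the slots that the same participants would receive under $c^u$.

Suppose $X_t\ge nm'$ for all $t$. We show by induction that $c\le c^u$. If this holds before day $t$, monotonicity gives $S_t[c]\le S_t[c^u]$ for everyone. At least $X_t\ge\lceil nm'\rceil$ actual scores are then at most $c^u_t$, so $c_t\le c_t^u$.

Suppose instead that $X_t<nm'$ for all $t$. If $c\ge c^u$ before day $t$, then fewer than $\lceil nm'\rceil$ actual scores are at most $c^u_t$. So $c_t\ge c_t^u$, and by induction $c\ge c^u$.

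By Hoeffding's inequality and a union bound, with probability at least $1-Te^{-2n(u-m')^2}$,
$$\begin{aligned}Y_i[c]&\le Y_i[c^u]\ \text{ for all }i&&\text{if }u>m',\\ Y_i[c]&\ge Y_i[c^u]\ \text{ for all }i&&\text{if }u<m'.\end{aligned}\tag{9}$$

Take $u=m+\sqrt{\log(T/\alpha)/(2N)}$. Applied to the trial, (9) shows that with probability at least $1-\alpha$, $\hat\theta$ is at most the difference in means that following $c^u$ would have produced. That difference involves $2N$ independent outcomes and has mean $\theta^u$. By Hoeffding's inequality it exceeds $\theta^u+\sqrt{\log(1/\alpha)/N}$ with probability at most $\alpha$.

Applied to the deployment with $m'=m+\Delta$, (9) gives $\theta(m+\Delta)\ge\theta^u-\beta$. This proves the first inequality. The second follows in the same way with $u=m-\sqrt{\log(T/\alpha)/(2N)}$. ∎

### D.2 Proof of Theorem 4

Both parts use the cascade of Appendix C.2 with one-day stages. We first choose a small $\gamma>0$ depending on $m$, and then take $C_m$ large. In both parts $\gamma/\sqrt N\le\delta\le\gamma$. The hypotheses then give $1\le J\le T/2$, and they make $N'\delta^2$ as large as we wish.

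*(a)* Let $\delta=\gamma\sqrt{\log T/N}$, and suppose $\Delta\le\delta$. Take the cascade with $\mu=m$ and $x=0$, and move probability $7\delta$ from the inactive class to a class of *sentinels*.

Precede the cascade by $L=\lceil T/2\rceil$ screening days. On each of them the sentinels request late. Every other participant requests early, independently, with probability $(m-9\delta)/(1-7\delta)$. A sentinel who is ever denied acts as a seed in the cascade, and the other sentinels are inactive. Call this population $Q_0$.

Let $Q_t$ be the same population, except that on screening day $t$ the request probability is $(m+2\delta)/(1-7\delta)$. All of these populations are monotone.

Under $Q_0$, the number of requests on each screening day is $\mathrm{Bin}(N',m-2\delta)$. At staffing $m-\Delta$, no sentinel is denied, except with probability $Te^{-2N'\delta^2}\le T^{1-2C_m\gamma^2}$.

Under $Q_t$, the number of early requests on day $t$ is $\mathrm{Bin}(N',m+2\delta)$. At staffing $m+\Delta$, every sentinel is denied, except with probability $e^{-2N'\delta^2}$.

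The cascade therefore runs with $x=0$ in the first case and $x=7\delta$ in the second. Since $g_j-\Delta\ge g_j/3$, (7) and Chebyshev's inequality bound the further failure probability by $C/(N'\delta^2)$. For large $C_m$, (8) gives
$$\theta_{Q_0}(m-\Delta)-\theta_{Q_t}(m+\Delta)\ge b/112\qquad\text{for every }t.$$
Since $b/112>2b/300$, a certifying trial would distinguish $Q_0^N$ from the mixture $L^{-1}\sum_tQ_t^N$ with total error at most $0.1$.

Let $\ell_t=dQ_t/dQ_0$. Under $Q_0$ we have $\mathbb E\ell_s\ell_t=1$ for $s\ne t$. Also $\mathbb E\ell_t^2\le1+B\delta^2$, where $B$ depends only on $m$. For small $\gamma$,
$$\chi^2\Big(\frac1L\sum_tQ_t^N\,\Big\|\,Q_0^N\Big)\le\frac{e^{B\delta^2N}-1}L\le\frac{\sqrt T-1}{T/2}\le\frac12 .$$
The total variation distance is thus below $1/2$, a contradiction.

*(b)* Let $\delta=\gamma/\sqrt N$ and $\mu=m-b/4$. The inactive class now has probability at least $3b/4$. Move $b/2$ of it to a class of *regulars*.

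On day 1 the regulars request late. Every other participant requests early, independently, with probability $\mu/(1-b/2)$. Regulars who are served on day 1 come first on every later day, with score $\zeta-1$. The other regulars never request again. The cascade starts on day 2.

Let $X\sim\mathrm{Bin}(N',\mu)$ be the number of early requests on day 1, and let $|m'-m|\le b/8$. Except with probability $C/(b^2N')$, the number of slots $\lceil N'm'\rceil$ lies between $X$ and the total number of day-1 requests. The served regulars then number $\lceil N'm'\rceil-X$. Exactly $X$ slots are left for the cascade each day, whatever $m'$ is.

Apply (7) and Chebyshev's inequality with $K_j=X$. The failure probabilities are at most $C/(N'\delta^2)$. For any $\Delta\le b/8$, (8) shows that the effect for $x=0$ at staffing $m-\Delta$ exceeds the effect for $x=7\delta$ at staffing $m+\Delta$ by at least $b/112$.

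The two populations have $\chi^2\le8(7\delta)^2/b\le1/N$ for small $\gamma$. As in (6), no trial distinguishes them with total error at most $0.1$. ∎
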